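\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Criteria for the One Dimensional Free Transportation and Log-Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ledoux and Popescu proved that the free transportation and Log-Sobolev inequalities imply the free Poincar\'e inequality, for smooth potentials whose equilibrium measure has a nondegenerate density on one interval. We remove these assumptions and prove converses. For an arbitrary potential, the transportation inequality is equivalent, with universal constants, to the Poincar\'e inequality together with quadratic growth of the effective potential. For a semiconvex potential, the Log-Sobolev inequality holds if and only if the support is an interval and the arcsine average of the difference quotients of $V'$ is bounded away from zero from below. In particular, all three inequalities hold for $x^4/4+tx^2/2$ exactly when $t>-2$. The main tool is a comparison of distribution functions with the semicircular law.
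\end{abstract}

\maketitle

In classical probability, the Log-Sobolev inequality implies the quadratic transportation inequality, which in turn implies Poincar\'e's inequality \cite{OV}. On the real line, one also knows which measures satisfy each of them (see \cite{BG,G}). The purpose of this paper is to obtain such a description in free probability.

The role of the entropy is played there by the logarithmic energy with external field $V$,
\[
E_V(\nu)=\int V\,d\nu-\iint\log|x-y|\,\nu(dx)\nu(dy).
\]
Let $\mu_V$ be its minimizer among probability measures, and set $\Sigma(\nu)=E_V(\nu)-E_V(\mu_V)$. With $H\nu(x)=p.v.\int\frac{2}{x-y}\nu(dy)$ and $I_V(\nu)=\int(H\nu-V')^2d\nu$, the free transportation, Log-Sobolev and HWI inequalities read
\begin{align*}
T(\rho):&\qquad \rho\,W_2^2(\nu,\mu_V)\le\Sigma(\nu),\\
LSI(\rho):&\qquad 4\rho\,\Sigma(\nu)\le I_V(\nu),\\
HWI(\rho):&\qquad \Sigma(\nu)\le\sqrt{I_V(\nu)}\,W_2(\nu,\mu_V)-\rho\,W_2^2(\nu,\mu_V).
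\end{align*}
They hold when $V-\rho x^2$ is convex \cite{BV,B,HPU,LP1}. Ledoux and Popescu \cite{LP1,LP2} added a Poincar\'e inequality to this list. For a probability measure $\mu$ on $[-2,2]$, it states that for all smooth $f$
\[
P(\rho):\qquad 2\rho\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\frac{(4-xy)\,dx\,dy}{4\pi^2\sqrt{(4-x^2)(4-y^2)}}\le\int(f')^2d\mu ,
\]
and it is transferred to other intervals by scaling. The main theorem of \cite{LP2} says that each of $T(\rho)$, $LSI(\rho)$, $HWI(\rho)$ with $\rho>0$ implies $P(\rho)$ for $\mu_V$. It assumes that $V$ is $C^3$, that $\mu_V$ is supported on one interval, and that its density with respect to the semicircular law is strictly positive. That paper asks whether the inequalities can hold on several intervals, and what happens to $P(\rho)$ for rough densities.

Without convexity, the known results concern weaker or modified inequalities. Ma\"ida and Maurel-Segala \cite{MM} proved the transportation inequality with $W_1$ in place of $W_2$, for continuous potentials of at least quadratic growth. Popescu \cite{P} reproved it and obtained a Log-Sobolev inequality on an interval for a modified Fisher information, while pointing out that the nonconvex case of $LSI(\rho)$ was not understood. The Log-Sobolev inequality fails for deep double wells \cite{BS,B}. For $V=x^4/4+tx^2/2$ with $-2\le t<0$, Donati-Martin, Groux and Ma\"ida \cite{DGM} showed that the free Fokker--Planck equation converges to $\mu_V$, without a rate.

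Our first result needs no smoothness and no information on the support. Let $J$ be the smallest interval containing $\supp\mu_V$, let $d_J$ be the distance to $J$, and let
\[
U(x)=V(x)-2\int\log|x-y|\,\mu_V(dy)-C
\]
be the effective potential, normalized to vanish on the support. Denote by $\rho_T$, $\rho_P$ and $\rho_U$ the best constants in $T(\rho)$, in $P(\rho)$ on $J$, and in $U\ge\rho\,d_J^2$. Theorem~\ref{t:T} states that
\begin{equation}\label{ei:1}
\max\Big(\frac1{\rho_P},\frac1{\rho_U}\Big)\le\frac1{\rho_T}\le\frac8{\rho_P}+\frac4{\rho_U},
\end{equation}
and that $T(\rho)$ forces $\supp\mu_V=J$. Moreover, $\rho_P$ is determined within a factor $12$ by a capacity condition on the density. This answers the two questions above.

Our second result concerns the Log-Sobolev inequality. Let $\beta_J$ be the arcsine law of $J$, and put
\begin{equation}\label{ei:2}
w(x)=\int\frac{V'(x)-V'(y)}{x-y}\,\beta_J(dy),\qquad x\in\R .
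\end{equation}
On $J$, this is the function assumed to be positive in \cite{LP2}. Suppose that $V$ is $C^1$ and $V+\kappa x^2$ is convex for some $\kappa\ge0$. Theorem~\ref{t:crit} states that
\begin{equation}\label{ei:3}
LSI(\rho)\text{ for some }\rho>0\quad\Longleftrightarrow\quad\supp\mu_V=J\ \text{ and }\ \lambda:=\inf_{\R}w>0,
\end{equation}
and that one may then take $\rho=\lambda^2/(40(\lambda+10\kappa))$. Thus the usual lower bound on $V''$ is replaced by a lower bound on an average of $V''$, and the new condition is also necessary. The theorem also covers all $C^2$ potentials with $V(x\pm1)=O(V(x))$ at infinity.

The numerical constants are not optimized. We do show that the first inequality in \eqref{ei:1} can be strict. We also show that our Log-Sobolev criterion fails for some smooth potentials with very irregular growth at infinity, and for such potentials we have no characterization.

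The paper proceeds as follows. Section~\ref{s:1} collects notation and three lemmas, and Section~\ref{s:2} treats the Poincar\'e inequality. Section~\ref{s:3} proves \eqref{ei:1}. Section~\ref{s:4} contains the comparison with the semicircular law. Section~\ref{s:5} derives \eqref{ei:3} from it and ends with examples.

\section{Preliminaries}\label{s:1}

A \emph{potential} is a lower semicontinuous function $V:\R\to(-\infty,\infty]$, finite on a set of positive logarithmic capacity, such that $\psi(x):=V(x)-\log(1+x^2)\to\infty$ as $|x|\to\infty$. We read $E_V(\nu)$ as the $\nu\otimes\nu$ integral of the kernel
\begin{equation}\label{e1:K}
\tfrac12\big(V(x)+V(y)\big)-\log|x-y|\ \ge\ \tfrac12\big(\psi(x)+\psi(y)\big).
\end{equation}
Hence $E_V$ is weakly lower semicontinuous. It is also the limit of its values at the normalized restrictions of $\nu$ to $[-n,n]$, so it suffices to test $T(\rho)$ on compactly supported measures.

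By \cite[Theorem I.1.3]{ST}, $\mu_V$ is unique and has compact support and finite energy. Furthermore, $U\ge0$ quasi-everywhere (q.e.) on $\R$ and $U=0$ q.e.\ on $\supp\mu_V$. The inequality defining $\rho_U$ is also understood q.e. For a compactly supported signed measure $\sigma$ such that $|\sigma|$ has finite energy, set
\[
D(\sigma)=-\iint\log|x-y|\,\sigma(dx)\sigma(dy).
\]
This is nonnegative when $\sigma$ has mass zero. For compactly supported $\nu$ with $E_V(\nu)<\infty$, expanding the energy gives
\begin{equation}\label{e1:split}
\Sigma(\nu)=\int U\,d\nu+D(\nu-\mu_V).
\end{equation}

Replacing $V(x)$ by $V(cx+b)$ multiplies $w$, $\kappa$ and all the constants $\rho$ by $c^2$. \emph{In all proofs we therefore take $J=[-2,2]$.} We write $\alpha(dx)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ and $\beta(dx)=dx/(\pi\sqrt{4-x^2})$ for the semicircular and arcsine laws on $J$. We put $\partial f(x,y)=(f(x)-f(y))/(x-y)$, and denote by $\Q(f)$ the double integral in $P(\rho)$.

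Let $f=\sum a_n\phi_n$ be a polynomial, where $\phi_n(2\cos u)=\cos nu$, and let $\sigma_f=(\sum na_n\phi_n)\beta$. By \cite[Proposition 1]{LP2},
\begin{equation}\label{e1:cheb}
\Q(f)=\frac14\sum na_n^2,\qquad\int f\,d\sigma_f=D(\sigma_f)=2\Q(f).
\end{equation}
Every bounded Borel function on $J$ is a bounded limit of polynomials, almost everywhere for $\mu+dx$. So $P(\rho)$, and the similar inequalities below, extend from polynomials $f$ to primitives of bounded Borel functions. We use this without further comment.

Define the folding map $\Gamma:\R\to J$ by $\Gamma(x)=x$ on $J$ and $\Gamma(x)=4/x$ elsewhere. It satisfies $|x-\Gamma(x)|\le2d_J(x)$.

\begin{lemma}\label{l:fold}
Let $f$ be a polynomial, and let $\sigma$ be as above with mass zero. Then
\[
\Big(\int f\circ\Gamma\,d\sigma\Big)^2\le4\Q(f)D(\sigma).
\]
If $\sigma$ is carried by $J$, the constant $4$ can be replaced by $2$.
\end{lemma}

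\begin{proof}
The potential $p(z)=-\int\log|z-y|\,\sigma(dy)$ satisfies $-\Delta p=2\pi\sigma$ and $\int_\C|\nabla p|^2=2\pi D(\sigma)$ (see \cite[Chapter I]{La}). Hence, for bounded continuous $\Phi$ with $\nabla\Phi\in L^2(\C)$,
\[
\Big(\int\Phi\,d\sigma\Big)^2\le\frac{D(\sigma)}{2\pi}\int_\C|\nabla\Phi|^2 .
\]
Write $z=\zeta+1/\zeta$ with $|\zeta|\le1$, and let $u(z)=\sum a_n\operatorname{Re}\zeta^n$. Then $u=f$ on $J$, and $\int_\C|\nabla u|^2=\pi\sum na_n^2=4\pi\Q(f)$ by conformal invariance. The choice $\Phi=u$ gives the second claim. For the first, take $\Phi(z)=u(z)$ for $|z|\le2$ and $\Phi(z)=u(4/\bar z)$ for $|z|>2$. This function equals $f\circ\Gamma$ on $\R$, and its Dirichlet integral is at most twice that of $u$.
\end{proof}

We use $W_2$ for any two compactly supported positive measures of the same finite mass. Let $F_\nu$ be the distribution function of $\nu$, and set $W_+^2(\nu,\mu)=\int(F_\mu^{-1}-F_\nu^{-1})_+^2ds$. Then $W_2^2(\nu,\mu)=W_+^2(\nu,\mu)+W_+^2(\mu,\nu)$. The next lemma is essentially known (see \cite{BL}).

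\begin{lemma}\label{l:W}
We have
\begin{equation}\label{e1:W}
W_+^2(\nu,\mu)=2\iint_{x<y}\big(F_\nu(x)-F_\mu(y)\big)_+dx\,dy .
\end{equation}
Assume that $\mu$ has no atoms and that its support is an interval $K$ carrying $\nu$. Let $\theta$ be the nondecreasing map of $\mu$ onto $\nu$, and let $G=F_\nu-F_\mu$. Then
\begin{equation}\label{e1:W2}
W_2^2(\nu,\mu)\le2\int_KG(y)\,(y-\theta(y))\,dy .
\end{equation}
In particular, $W_2^2(\nu,\mu)\le4\int_KG^2/g$ if $\mu$ has a positive density $g$ on $K$.
\end{lemma}

\begin{proof}
The number $(F_\mu^{-1}(s)-F_\nu^{-1}(s))_+^2$ is twice the area of $\{F_\nu^{-1}(s)\le x<y<F_\mu^{-1}(s)\}$. Integrating in $s$ gives \eqref{e1:W}. For fixed $y$, the integrand in \eqref{e1:W} is at most $G_+(y)$, and it vanishes for $x<\theta(y)$. The term $W_+^2(\mu,\nu)$ is treated in the same way. Since $G(y)(y-\theta(y))\ge0$, we get \eqref{e1:W2}. The last claim follows by the Cauchy--Schwarz inequality.
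\end{proof}

A measure is called \emph{regular} if it has compact support and a density in $L^3(\R)$. When we speak of $LSI$ or $HWI$, we assume that $V\in C^1(\R)$, and we require the inequality for regular probability measures $\nu$. If $\nu$ is regular, the truncated Hilbert transforms converge to $H\nu$ almost everywhere and in $L^3$. Symmetrization then gives
\begin{equation}\label{e1:sym}
\int h\,H\nu\,d\nu=\iint\partial h\,d\nu\,d\nu
\end{equation}
whenever $h$ is Lipschitz, or bounded and monotone. The following fact is also known (see \cite[Chapter 8]{MS}).

\begin{lemma}\label{l:reg}
Let $V\in C^1(\R)$, and let $\eta$ be a compactly supported probability measure such that
\[
\Big|\int V'h\,d\eta-\iint\partial h\,d\eta\,d\eta\Big|\le M\|h\|_{L^2(\eta)}\quad\text{for all smooth }h.
\]
Then $\eta$ is regular and $I_V(\eta)\le M^2$.
\end{lemma}

\begin{proof}
There is a real $\xi\in L^2(\eta)$ with $\iint\partial h\,d\eta\,d\eta=\int h\xi\,d\eta$ for all smooth $h$. Let $S(z)=\int\frac{\eta(dx)}{z-x}$, and write $S(u+iy)=r_y(u)-i\pi\eta_y(u)$. Here $\eta_y=P_y*\eta$ and $P_y$ is the Poisson kernel. The choice $h(x)=1/(z-x)$ gives $S(z)^2=\int\frac{\xi(x)\eta(dx)}{z-x}$, and therefore $2r_y\eta_y=P_y*(\xi\eta)$. By the Cauchy--Schwarz inequality, $4r_y^2\eta_y\le P_y*(\xi^2\eta)$. Since $\int S(u+iy)^3du=0$, we obtain
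\[
\frac{4\pi^2}3\int\eta_y^3\,du=4\int r_y^2\eta_y\,du\le\int\xi^2d\eta .
\]
Letting $y\to0$ shows that $\eta$ is regular. The bound on $I_V(\eta)$ now follows from \eqref{e1:sym}.
\end{proof}

The expression inside the absolute value is the derivative at $t=0$ of $E_V((\mathrm{id}+th)_\#\eta)$. Thus, for $V\in C^1$, the lemma applies to $\mu_V$ with $M=0$, and $\mu_V$ is regular. Consequently $U$ is locally absolutely continuous, vanishes on $\supp\mu_V$, and satisfies $U'=V'-H\mu_V$ almost everywhere.

\section{Poincar\'e Inequality and Capacities}\label{s:2}

In this section $\mu$ is any probability measure on $J$, and $g$ is the density of its absolutely continuous part. The kernel in $\Q$ is at least $1/(4\pi^2)$. Taking $f'=\one_K$ therefore shows that $P(\rho)$ implies
\begin{equation}\label{e2:int}
\mu(K)\ge\frac{\rho}{2\pi^2}|K|^2\qquad\text{for all intervals }K\subset J .
\end{equation}

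It is observed at the end of \cite{LP2} that the perturbations $(1+t\phi)\mu_V$ appear to give $P(\rho)$ only for a restricted class of functions. The next lemma removes this obstruction.

\begin{lemma}\label{l:dual}
Let $m$ be a finite measure on $J$ of finite energy, such that Lebesgue measure on $J$ is absolutely continuous with respect to $m$. Then $\mu$ satisfies $P(\rho)$ if and only if
\begin{equation}\label{e2:dual}
\rho\Big(\int f\,d\sigma\Big)^2\le D(\sigma)\int(f')^2d\mu
\end{equation}
for all polynomials $f$ and all $\sigma=\phi m$ with $\phi$ bounded and $\int\phi\,dm=0$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{l:fold}. For sufficiency, write $\sigma_f=\phi m$ with $\phi\in L^1(m)$. Let $\sigma_n=(\phi\one_{|\phi|\le n}-c_n)m$, where $c_n\to0$ is chosen to make the mass zero. The measures $|\sigma_n|$ are dominated by $|\sigma_f|+Cm$, which has finite energy. By dominated convergence, \eqref{e2:dual} holds for $\sigma_f$. In view of \eqref{e1:cheb}, this is $P(\rho)$.
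\end{proof}

Let $\mathcal G$ be the space of Lipschitz functions on $\R$ vanishing outside $J$. For $G\in\mathcal G$, integration by parts gives
\[
D(G'dx)=\frac12\iint_{\R^2}(\partial G)^2dx\,dy=:\mathcal D(G).
\]
For a compact set $K\subset(-2,2)$, put $\capa(K)=\inf\{\mathcal D(G):G\in\mathcal G,\ G\ge1\text{ on }K\}$.

\begin{proposition}\label{p:cap}
The measure $\mu$ satisfies $P(\rho)$ if and only if
\begin{equation}\label{e2:hardy}
\rho\int_J\frac{G^2}{g}\,dx\le\mathcal D(G)\qquad\text{for all }G\in\mathcal G .
\end{equation}
If $B$ is the least constant such that $\int_Kdx/g\le B\capa(K)$ for all compact $K\subset(-2,2)$, then
\[
B\le1/\rho_P\le12B .
\]
\end{proposition}

\begin{proof}
For $m=dx$, the inequality \eqref{e2:dual} reads $\rho(\int f'G\,dx)^2\le\mathcal D(G)\int(f')^2d\mu$. It follows from \eqref{e2:hardy} by the Cauchy--Schwarz inequality. Conversely, take $f'=0$ on a Lebesgue null set carrying the singular part of $\mu$, and $f'=G/(g+\delta)$ elsewhere. Letting $\delta\to0$ gives \eqref{e2:hardy}.

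The bound $B\le1/\rho_P$ is now clear. For the other one we use Maz'ya's truncation argument \cite{Ma}. For $j\in\mathbb Z$, let $G_j=\min((|G|-2^j)_+,2^j)$ and $K_j=\{|G|\ge2^{j+1}\}$. Then $\sum_j\mathcal D(G_j)\le\mathcal D(G)$ and $\capa(K_j)\le4^{-j}\mathcal D(G_j)$. Since $G^2\le12\sum_j4^j\one_{K_j}$, we conclude that $\int G^2/g\le12B\,\mathcal D(G)$.
\end{proof}

\begin{remark}
By the Sobolev embedding of $H^{1/2}$, the Poincar\'e inequality holds as soon as $1/g\in L^p(J)$ for some $p>1$. On the other hand, it requires $1/g$ to be locally integrable in $(-2,2)$. For instance, the normalization of $|x|^a\alpha(dx)$, $a>0$, satisfies it exactly when $a<1$.
\end{remark}

\section{Transportation Inequality for General Potentials}\label{s:3}

\begin{theorem}\label{t:T}
Let $V$ be any potential and let $\rho>0$.
\begin{enumerate}
\item If $T(\rho)$ holds, then $\supp\mu_V=J$, the measure $\mu_V$ satisfies $P(\rho)$, and $U\ge\rho\,d_J^2$ q.e.
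\item Conversely, $1/\rho_T\le8/\rho_P+4/\rho_U$.
\item If $V\in C^1(\R)$, then $HWI(\rho)\implies LSI(\rho)\implies T(\rho)$.
\end{enumerate}
\end{theorem}

The last implication is Ledoux's free Otto--Villani theorem \cite{L}. We include a proof to cover all $C^1$ potentials with our class of test measures. It uses the variational principle that turns slope bounds into distance bounds, as in \cite{DIL}.

\begin{proof}
Write $\mu=\mu_V$.

(1) We linearize as in \cite{OV}. Let $\sigma=\phi\mu$ with $\phi$ bounded and of mean zero, and let $\nu_t=\mu+t\sigma$ for small $t>0$. By \eqref{e1:split} and $T(\rho)$, we have $\rho W_2^2(\nu_t,\mu)\le t^2D(\sigma)$. Taylor's formula along an optimal coupling gives
\[
t\Big|\int f\,d\sigma\Big|\le\|f'\|_{L^2(\mu)}W_2(\nu_t,\mu)+\tfrac12\sup_J|f''|\;W_2^2(\nu_t,\mu).
\]
Dividing by $t$ and letting $t\to0$, we get \eqref{e2:dual} for these $\sigma$.

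Choose $\phi(x)=\int y\,\mu(dy)-x$. Since $\pm2\in\supp\mu$, the function $G(x)=\sigma((-\infty,x])$ is positive on $(-2,2)$. If $Z\subset J$ and $\mu(Z)=0$, then \eqref{e2:dual} with $f'=\one_Z$ gives $\int_ZG\,dx=0$, so $|Z|=0$. Thus $\supp\mu=J$, and Lemma~\ref{l:dual} applies with $m=\mu$. This proves $P(\rho)$.

Suppose that $\{U<\rho d_J^2\}$ has positive capacity. It then carries a compactly supported probability measure $\eta$ of finite energy. For $\nu_t=(1-t)\mu+t\eta$ we have
\[
\rho t\int d_J^2\,d\eta\le\rho W_2^2(\nu_t,\mu)\le\Sigma(\nu_t)=t\int U\,d\eta+t^2D(\eta-\mu),
\]
which is impossible for small $t$.

(2) We may assume that $\rho_P$ and $\rho_U$ are positive. Then $\supp\mu=J$ by \eqref{e2:int}. Let $\nu$ be compactly supported with $E_V(\nu)<\infty$, and put $\tilde\nu=\Gamma_\#\nu$. First,
\[
W_2^2(\nu,\tilde\nu)\le4\int d_J^2\,d\nu\le\frac4{\rho_U}\int U\,d\nu .
\]
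Next, let $\theta$ be the nondecreasing map of $\mu$ onto $\tilde\nu$, and let $f'(y)=\theta(y)-y$. Using \eqref{e1:W2}, Lemma~\ref{l:fold} and $P(\rho_P)$, in this order, we obtain
\[
W_2^2(\tilde\nu,\mu)\le2\int f\circ\Gamma\,d(\nu-\mu)\le4\sqrt{\Q(f)D(\nu-\mu)}\le\sqrt{\frac{8D(\nu-\mu)}{\rho_P}}\;W_2(\tilde\nu,\mu).
\]
The triangle inequality, the Cauchy--Schwarz inequality and \eqref{e1:split} now give
\[
W_2^2(\nu,\mu)\le\Big(\frac8{\rho_P}+\frac4{\rho_U}\Big)\Sigma(\nu).
\]

(3) The first implication follows from $ab-\rho b^2\le a^2/(4\rho)$. For the second, add a constant to $V$ so that $\psi\ge0$. Fix $0<r<\sqrt\rho$ and a compactly supported $\nu$ with $E_V(\nu)<\infty$. The functional
\[
\Phi(\eta)=\sqrt{\Sigma(\eta)}+rW_2(\eta,\nu)
\]
is weakly lower semicontinuous and has tight sublevel sets, so it has a minimizer $\eta$. If $\eta=\mu$, then $rW_2(\mu,\nu)\le\Phi(\nu)=\sqrt{\Sigma(\nu)}$, and $T(\rho)$ follows as $r\to\sqrt\rho$. It remains to exclude $\Sigma(\eta)>0$.

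In that case $\eta$ has compact support. Otherwise $\eta\ne\nu$, and $m_n=\eta(|x|>n)>0$ for all $n$. Let $\eta_n$ be the normalized restriction of $\eta$ to $[-n,n]$, and let $L_n=\frac12\inf_{|x|>n}\psi$, which tends to infinity. By \eqref{e1:K},
\[
E_V(\eta_n)\le(1-m_n)^{-2}\big(E_V(\eta)-m_nL_n\big)\le E_V(\eta)-m_nL_n+O(m_n).
\]
Keep an optimal coupling of $\eta$ and $\nu$ on $\{|x|\le n\}$, and couple the remaining masses independently. This gives $W_2^2(\eta_n,\nu)\le W_2^2(\eta,\nu)+O(m_n)$. By concavity of the square root, $\Phi(\eta_n)<\Phi(\eta)$ for large $n$, which is absurd.

Now compare $\eta$ with $(\mathrm{id}+th)_\#\eta$, which lies within distance $|t|\,\|h\|_{L^2(\eta)}$ of $\eta$. Letting $t\to0$ from both sides, we obtain the hypothesis of Lemma~\ref{l:reg} with $M=2r\sqrt{\Sigma(\eta)}$. So $\eta$ is regular and $I_V(\eta)\le4r^2\Sigma(\eta)<4\rho\Sigma(\eta)$. This contradicts $LSI(\rho)$.
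\end{proof}

\begin{remark}[The converse must lose a constant]
Let $\eta$ be a probability measure with a smooth density supported in $[7/4,2]$, and let
\[
V(x)=(1-\epsilon)\frac{x^2}2+2\epsilon\int\log|x-y|\,\eta(dy).
\]
Let $U_0(x)=x^2/2-1-2\int\log|x-y|\,\alpha(dy)$ be the effective potential of $x^2/2$. It vanishes on $J$, and $|U_0'(x)|=\sqrt{x^2-4}$ outside $J$. Then $\mu_V=(1-\epsilon)\alpha+\epsilon\eta$ and $U=(1-\epsilon)U_0$. Since $\alpha$ satisfies $P(1/2)$ and $U_0\ge d_J^2/2$, both $\rho_P$ and $\rho_U$ are at least $(1-\epsilon)/2$.

Let $\nu$ be the translate of $\mu_V$ by $-1$. Then $W_2(\nu,\mu_V)=1$, while
\[
\Sigma(\nu)=\int\big(V(x-1)-V(x)\big)\mu_V(dx)=\frac{1-\epsilon}2+\epsilon\Big(\frac12-\int U_0(y+1)\,\eta(dy)\Big)+O(\epsilon^2).
\]
As $U_0(11/4)\ge\sqrt3/2$, we get $\rho_T<\min(\rho_P,\rho_U)$ for small $\epsilon>0$.
\end{remark}

\section{Comparison with the Semicircular Law}\label{s:4}

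In this section we bound the Wasserstein distance by the Fisher information, with no convexity assumption.

\begin{theorem}\label{t:WI}
Let $V$ be a $C^1$ potential with $J=[-2,2]$. Assume that for some $\lambda>0$,
\[
\mu_V\ge\lambda\alpha\qquad\text{and}\qquad\operatorname{sign}(x)\,U'(x)\ge\lambda\sqrt{x^2-4}\quad\text{for }|x|>2 .
\]
Then every regular probability measure $\nu$ satisfies
\[
\lambda\,W_2(\nu,\mu_V)\le10\sqrt{I_V(\nu)} .
\]
\end{theorem}

The idea is to transfer the difference $F_\nu-F_{\mu_V}$ to the semicircular law, where convexity is available. The resulting function need not be monotone, so we replace it by its running maximum, as in Riesz's rising sun lemma. The new measure lives on the contact set, and there a maximum principle controls its Hilbert transform. This maximum principle for distribution functions also underlies the work \cite{BDLL} on the Dyson equation.

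The running maximum may create extra mass, and the following lemma deals with it. For $m\ge1$, put $s_m=2\sqrt m-2$, and let $\gamma_m$ be the measure with density $\frac1{2\pi}\sqrt{(4m-(x+s_m)^2)_+}$. It has mass $m$, its support ends at $2$, and $\gamma_m\ge\gamma_1=\alpha$.

\begin{lemma}\label{l:key}
Let $\epsilon\ge0$, and let $\eta$ be a regular measure of mass $m+\epsilon$ on $(-\infty,2]$ with $F_\eta\ge F_{\gamma_m}$. Let $\theta$ be the nondecreasing map of $\eta$ onto $\gamma_m+\epsilon\delta_2$, and put $k(x)=\theta(x)-x$. Then $k\ge0$ $\eta$-a.e., and
\begin{equation}\label{e4:key}
\int\Big(H\eta(x)-x-s_m+\frac{14\epsilon}{2-x}\Big)k(x)\,\eta(dx)\ge\frac45\int k^2d\eta+13\epsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
The sign of $k$ follows from $F_\eta\ge F_{\gamma_m}$. Changing $x$ to $(x+s_m)/\sqrt m$ and dividing all masses by $m$ divides both sides of \eqref{e4:key} by $m^2$. So we may assume that $m=1$.

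Write $\eta=\eta_1+\eta_2$, where $\eta_1$ is the leftmost unit of mass. Then $\theta_\#\eta_1=\alpha$, and $\theta=2$ on $\eta_2$. Let $\theta^{-1}$ be the nondecreasing map of $\alpha$ onto $\eta_1$. Since $H\alpha(t)=t$ on $J$, the identity \eqref{e1:sym} gives
\[
\iint\frac{d\eta_1d\eta_1}{\partial\theta}=\iint\partial(\theta^{-1})\,d\alpha\,d\alpha=\int x\theta\,d\eta_1 .
\]
Using $\partial\theta\ge2-1/\partial\theta$ and $\int\theta^2d\eta_1=1$, we deduce
\begin{equation}\label{e4:conv}
\iint\partial\theta\,d\eta_1d\eta_1-1-\int xk\,d\eta_1\ge\int k^2d\eta_1 .
\end{equation}

For $x$ distributed according to $\eta_1$ and $y$ according to $\eta_2$, set
\[
a=2-\theta(x),\qquad p=2-x,\qquad l=2-y .
\]
Then $p\ge\max(a,l)$, $k(x)=p-a$ and $k(y)=l$. Under $\eta_1$, the variable $a$ has density $\frac1{2\pi}\sqrt{a(4-a)}$ on $(0,4)$. In particular, $\int a\,d\eta_1=2$ and $\int a^{-1}d\eta_1=1$.

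By \eqref{e1:sym}, $\int kH\eta\,d\eta=\iint\partial\theta\,d\eta\,d\eta-(1+\epsilon)^2$. Together with \eqref{e4:conv}, this bounds the left-hand side of \eqref{e4:key} from below by
\begin{multline*}
\int k^2d\eta_1+2\iint\frac a{p-l}\,d\eta_1d\eta_2-2\epsilon-\epsilon^2+\int(l^2-2l)\,d\eta_2+14\epsilon\int\Big(1-\frac ap\Big)d\eta_1+14\epsilon^2\\
=\int k^2d\eta+13\epsilon^2+2\int q(l)\,d\eta_2 ,
\end{multline*}
where
\[
q(l)=\int\Big[\frac a{p-l}-\frac ap+6\Big(1-\frac ap\Big)-\frac la\Big]d\eta_1 .
\]
Since $\int l^2d\eta_2\le\int k^2d\eta$, it suffices to prove that $q(l)\ge-l^2/10$.

Put $u=a/p$ and $v=a/l$, so that $u\le\min(1,v)$. As $\frac a{p-l}-\frac ap\ge\frac{al}{p^2}$, the bracket is at least
\[
\frac{u^2}v+6(1-u)-\frac1v=(1-u)\Big(6-\frac{1+u}v\Big).
\]
This is nonnegative if $v\ge1$. If $v<1$, it decreases in $u\in[0,v]$, so it is at least $\varphi(v)=6-5v-1/v$. Therefore
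\[
q(l)\ge\frac1{2\pi}\int_0^{\min(l,4)}\varphi(a/l)\sqrt{a(4-a)}\,da .
\]
For $l\ge4$, the right-hand side equals $6-10/l-l$, which exceeds $-l^2/10$. For $l\le4$, we use the three facts
\[
\int_0^1\varphi(v)\sqrt v\,dv=0,\qquad\varphi\le6-2\sqrt5<\frac\pi2,\qquad0\le2-\sqrt{4-a}\le\frac a2 .
\]
They give $q(l)\ge-\frac18\int_0^la^{3/2}da=-l^{5/2}/20\ge-l^2/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:WI}]
Write $\mu=\mu_V$ and $G=(F_\nu-F_\mu)/\lambda$. We prove that
\begin{equation}\label{e4:goal}
\lambda^2W_+^2(\nu,\mu)\le100\int_{\{G>0\}}(H\nu-V')^2d\nu .
\end{equation}
The reflection $x\mapsto-x$ gives the same bound for $W_+^2(\mu,\nu)$, with the integral taken over $\{G<0\}$. The theorem is the sum of these two bounds.

\emph{Step 1: the running maximum.} Define $\epsilon\ge0$ by $\max(F_\alpha+G)=1+7\epsilon$, and put $m=1+6\epsilon$ and $\gamma=\gamma_m$. Let
\[
\Phi=\max(F_\gamma,F_\alpha+G),\qquad F(x)=\max_{y\le x}\Phi(y).
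\]
The function $F$ is absolutely continuous. Its derivative vanishes on $\{F>\Phi\}$ and equals $\Phi'$ almost everywhere on $\{F=\Phi\}$. Since $G\le0$ on $[2,\infty)$, we have $F=1+7\epsilon$ there. Thus $F=F_\eta$ for a measure $\eta$ as in Lemma~\ref{l:key}. Let $k$ be the function in that lemma.

For $\eta$-a.e.\ $x$ with $k(x)>0$, we have $F(x)=\Phi(x)$ and $F(x)>F_\gamma(x)\ge F_\alpha(x)$. At such points, denoting densities by a prime,
\begin{equation}\label{e4:contact}
F(x)=F_\alpha(x)+G(x),\qquad G(x)>0,\qquad\eta'(x)=\alpha'(x)+\frac{\nu'(x)-\mu'(x)}\lambda\le\frac{\nu'(x)}\lambda .
\end{equation}

\emph{Step 2: the maximum principle.} The function
\[
A=F-F_\alpha-7\epsilon\one_{[2,\infty)}-G
\]
is nonnegative, compactly supported and of bounded variation. Let $x<2$ be a point of differentiability at which \eqref{e4:contact} holds. Then $A(x)=A'(x)=0$, and integration by parts gives
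\[
\int_{|y-x|>r}\frac{dA(y)}{x-y}=\frac{A(x+r)+A(x-r)}r-\int_{|y-x|>r}\frac{A(y)}{(x-y)^2}\,dy\le o(1)\qquad(r\to0).
\]
Hence, for $\eta$-a.e.\ $x$ with $k(x)>0$,
\[
H\eta-H\alpha+\frac{14\epsilon}{2-x}\le\frac{H\nu-H\mu}\lambda=\frac{H\nu-V'}\lambda+\frac{U'}\lambda .
\]
The function $x-H\alpha(x)$ vanishes on $J$ and equals $-\sqrt{x^2-4}$ for $x<-2$. By hypothesis, $U'/\lambda\le x-H\alpha$ almost everywhere on $(-\infty,2)$. It follows that
\[
H\eta-x+\frac{14\epsilon}{2-x}\le\frac{H\nu-V'}\lambda\qquad\eta\text{-a.e.\ on }\{k>0\}.
\]
Put $X^2=\int k^2d\eta$ and $Y^2=\lambda^{-3}\int_{\{G>0\}}(H\nu-V')^2d\nu$. Integrate the last inequality against $k\,d\eta$. Lemma~\ref{l:key}, the sign $s_m\ge0$, and \eqref{e4:contact} give
\[
\tfrac45X^2+13\epsilon^2\le XY .
\]
Therefore $X\le\frac54Y$ and $13\epsilon^2\le\frac5{16}Y^2$, so that $\epsilon\le0.16\,Y$.

\emph{Step 3: return to $\nu$.} For $x<y<2$ we have
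\[
\frac{F_\nu(x)-F_\mu(y)}\lambda=G(x)-\frac{\mu((x,y])}\lambda\le G(x)-\alpha((x,y])\le F(x)-F_\alpha(y),
\]
while the left-hand side is nonpositive for $y\ge2$. By \eqref{e1:W} and the triangle inequality,
\[
\lambda^{-1/2}W_+(\nu,\mu)\le W_2(\eta,\alpha+7\epsilon\delta_2)\le X+W_2(\gamma,\alpha+6\epsilon\delta_2).
\]
On the support of $\gamma$ we have $0\le F_\gamma-F_\alpha\le6\epsilon$, and the integral of $1/\gamma'$ over this support is $2\pi^2$. By Lemma~\ref{l:W}, the last distance is at most $6\sqrt8\,\pi\epsilon\le54\epsilon$. Finally $X+54\epsilon\le10Y$, which is \eqref{e4:goal}.
\end{proof}

\section{Criteria for the Three Inequalities}\label{s:5}

Throughout this section, $V$ is a $C^1$ potential that is \emph{locally semiconvex}. This means that $\partial V'$ is bounded below on bounded sets, which is the case for every $C^2$ potential. The function $w$ in \eqref{ei:2} then takes values in $(-\infty,\infty]$, and it is lower semicontinuous on $\R$ by Fatou's lemma.

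\begin{lemma}\label{l:w}
Assume that $\supp\mu_V=[-2,2]$. Then $\mu_V=w\alpha$, and $\operatorname{sign}(x)U'(x)=w(x)\sqrt{x^2-4}$ for $|x|>2$. If $w(a)\le0$ for some $a\in[-2,2]$, then $\int(y-a)^{-2}\mu_V(dy)<\infty$.
\end{lemma}

\begin{proof}
Let $S(z)=\int\frac{\mu_V(dy)}{z-y}$, and use the branch of $\sqrt{z^2-4}$ on $\C\setminus J$ that behaves like $z$ at infinity. Recall that $\int\frac{\beta(dy)}{z-y}=1/\sqrt{z^2-4}$ and that $H\beta=0$ on $(-2,2)$. The measure $\beta(dy)/(z-y)$ has a density in $L^{3/2}$. By partial fractions, its Hilbert transform at $x\in(-2,2)$ is $-2/((z-x)\sqrt{z^2-4})$.

We have $H\mu_V=V'$ almost everywhere on $J$, and $H$ is antisymmetric in the duality between $L^3$ and $L^{3/2}$. Hence $2S(z)=\sqrt{z^2-4}\int\frac{V'(y)}{z-y}\beta(dy)$. For every real $a$, this gives
\begin{equation}\label{e5:S}
V'(a)-2S(z)=\sqrt{z^2-4}\int\partial V'(a,y)\,\frac{a-y}{z-y}\,\beta(dy).
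\end{equation}
Taking $z=a\notin J$ yields the formula for $U'$. At almost every $a\in J$ the function $V'$ is differentiable, so $\partial V'(a,\cdot)$ is bounded. Taking $z=a+ir$ and letting $r\downarrow0$ in the imaginary part yields $\mu_V=w\alpha$.

Now let $a\in J$ with $w(a)\le0$, and assume $\partial V'\ge-2\kappa$ on $J\times J$. Divide \eqref{e5:S} by $z-a=ir$ and take real parts:
\[
2\int\frac{\mu_V(dy)}{(y-a)^2+r^2}=w(a)\operatorname{Re}\frac{\sqrt{z^2-4}}{z-a}-\int\partial V'(a,y)\operatorname{Re}\frac{\sqrt{z^2-4}}{z-y}\,\beta(dy).
\]
For $y\in J$, the argument of $z-y$ lies between those of $z-2$ and $z+2$. Thus $\operatorname{Re}\frac{\sqrt{z^2-4}}{z-y}$ is nonnegative, and its $\beta$-integral is $1$. The right-hand side is therefore at most $2\kappa$, and we let $r\to0$.
\end{proof}

In the next theorem, an inequality is said to hold if it holds with some $\rho>0$.

\begin{theorem}\label{t:crit}
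Let $V$ be a locally semiconvex $C^1$ potential.
\begin{enumerate}
\item The Poincar\'e inequality holds for $\mu_V$ if and only if $\supp\mu_V=J$ and $w>0$ on $J$.
\item The transportation inequality holds if and only if, in addition, $U>0$ outside $J$ and $\liminf_{|x|\to\infty}V(x)/x^2>0$.
\item If the Log-Sobolev inequality holds, then
\begin{equation}\label{e5:cond}
\supp\mu_V=J\qquad\text{and}\qquad\lambda:=\inf_\R w>0,
\end{equation}
and moreover $V=O((V')^2)$ at infinity.
\item If $V+\kappa x^2$ is convex for some $\kappa\ge0$, then \eqref{e5:cond} implies $LSI(\rho)$ with
\[
\rho=\frac{\lambda^2}{40(\lambda+10\kappa)} .
\]
\item If $V(x\pm1)=O(V(x))$ at infinity, the conditions in \textup{(3)} imply the Log-Sobolev inequality.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mu=\mu_V$.

(1) If $P(\rho)$ holds, then \eqref{e2:int} gives $\supp\mu=J$, and it also gives $\int(y-a)^{-2}\mu(dy)=\infty$ for every $a\in J$. So $w>0$ on $J$ by Lemma~\ref{l:w}. Conversely, if $w>0$ on $J$, lower semicontinuity shows that $\mu$ dominates a positive multiple of $\alpha$. Since $\alpha$ satisfies $P(1/2)$ \cite[Proposition 2]{LP2}, the Poincar\'e inequality holds.

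(2) If $w>0$ on $J$, then $w$ has a positive lower bound on a neighborhood of $J$. By Lemma~\ref{l:w}, $U/d_J^2$ has a positive lower bound near $J$. As $U$ is continuous and $U=V+O(\log|x|)$ at infinity, the two additional conditions are then equivalent to $\rho_U>0$. Now apply Theorem~\ref{t:T}.

(3) By Theorem~\ref{t:T} and part (1), $LSI(\rho)$ implies that $\supp\mu=J$, that $w>0$ on $J$, and that $U\ge\rho d_J^2$. Let $\eta$ be a probability measure with a smooth density and compact support outside $J$, and put $\nu_t=(1-t)\mu+t\eta$. We have $H\nu_t-V'=tH(\eta-\mu)-U'$, and $U'=0$ $\mu$-a.e. Hence
\[
I_V(\nu_t)=t\int(U')^2d\eta+O(t^2),\qquad\Sigma(\nu_t)=t\int U\,d\eta+O(t^2).
\]
It follows that $(U')^2\ge4\rho U\ge4\rho^2d_J^2$ outside $J$. In particular, $V=O((V')^2)$ at infinity. Also, $U'$ has a constant sign on each side of $J$, which must be the sign of $x$ because $U>0$ there. By Lemma~\ref{l:w},
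\[
w(x)\ge2\rho\sqrt{\frac{|x|-2}{|x|+2}}\qquad\text{for }|x|>2 .
\]
Thus $w$ is positive, lower semicontinuous, and bounded away from zero at infinity. This gives \eqref{e5:cond}.

(4) Let $\nu$ be regular, and write $W=W_2(\nu,\mu)$ and $I=I_V(\nu)$. By Lemma~\ref{l:w} and Theorem~\ref{t:WI}, we have $W\le10\sqrt I/\lambda$. We combine this with the argument used for HWI in \cite{LP1}. Let $\theta$ be the nondecreasing map of $\nu$ onto $\mu$. From $\log t\le t-1$ and \eqref{e1:sym},
\begin{equation}\label{e5:hwi}
\begin{split}
\Sigma(\nu)&=\int(V-V\circ\theta)\,d\nu+\iint\log\partial\theta\,d\nu\,d\nu\\
&\le\sqrt I\,W+\int\big[V(x)-V(\theta(x))-V'(x)(x-\theta(x))\big]\nu(dx).
\end{split}
\end{equation}
The bracket is at most $\kappa(x-\theta(x))^2$. Therefore $\Sigma(\nu)\le(10/\lambda+100\kappa/\lambda^2)I$, as claimed.

(5) Below, $C$ denotes constants that do not depend on $\nu$. We still have $W^2\le CI$ and \eqref{e5:hwi}. Outside $J$, the function $V'=U'+H\mu$ has the sign of $x$. In particular, the hypothesis $V(x\pm1)=O(V(x))$ is unaffected by the rescaling of $J$.

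Fix a large $R\ge3$ such that $1\le V\le C(V')^2$ for $|x|\ge R$. For $|x|\le R$, the bracket in \eqref{e5:hwi} is at most $C(x-\theta(x))^2$. For $|x|>R$, it is at most $V(x)-\min V\le CV(x)$. By symmetry, it remains to prove that $N:=\int_{x>R}V\,d\nu\le CI$.

Let $k(x)=\int_{x-1}^x\sqrt{V(y)}\,\one_{y>R}\,dy$. This function vanishes on $(-\infty,R]$. On $(R,\infty)$ it satisfies
\[
0\le k\le\sqrt V,\qquad0\le k'\le\sqrt V,\qquad V\le C(V'k+1).
\]
Thus $\partial k(x,y)\le\sqrt{V(y)}\,\one_{y>R}$ for $x<y$. Since $\nu((R,\infty))\le W^2\le CI$, the identity \eqref{e1:sym} gives
\[
\int V'k\,d\nu=\int(V'-H\nu)k\,d\nu+\iint\partial k\,d\nu\,d\nu\le\sqrt{IN}+2\sqrt{N\,\nu((R,\infty))}\le C\sqrt{IN}.
\]
Hence $N\le C(\sqrt{IN}+I)$, and $N\le CI$ follows.
\end{proof}

\begin{corollary}
For $V(x)=x^4/4+tx^2/2$, each of the Poincar\'e, transportation and Log-Sobolev inequalities holds if and only if $t>-2$. For $-2<t\le0$, all three hold with
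\[
\rho=\frac{\lambda^2}{40(\lambda+5|t|)},\qquad\lambda=\frac{2t+\sqrt{t^2+12}}3 .
\]
\end{corollary}

\begin{proof}
The support of $\mu_V$ consists of two intervals for $t<-2$. For $t\ge-2$ it is $[-2c,2c]$, with $6c^2=\sqrt{t^2+12}-t$ (see \cite{DGM}). In the latter case $w(x)=x^2+2c^2+t=x^2+\lambda$, and $\lambda>0$ exactly when $t>-2$. Apply Theorem~\ref{t:crit} with $\kappa=\max(-t,0)/2$, and then Theorem~\ref{t:T}.
\end{proof}

\begin{remark}
For this potential, let $\mu_s$ solve $\partial_s\mu_s=\frac12\partial_x(\mu_s(V'-H\mu_s))$ with a compactly supported initial law. By \cite{BS} (see also \cite[Section 2.1]{DGM}), for $s>0$ the measure $\mu_s$ has compact support and a bounded density, and $\frac d{ds}\Sigma(\mu_s)=-\frac12I_V(\mu_s)$. For $-2<t\le0$ and $s\ge1$, the corollary gives
\[
\rho\,W_2^2(\mu_s,\mu_V)\le\Sigma(\mu_s)\le e^{-2\rho(s-1)}\Sigma(\mu_1).
\]
So the convergence proved in \cite{DGM} is exponentially fast in $W_2$ when $t>-2$.
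\end{remark}

\begin{remark}
The three inequalities are different. A smooth convex potential that equals $x^2/2$ on $[-3,3]$ and grows linearly satisfies the Poincar\'e inequality but not the transportation inequality. Next, take $V=x^2/2+p$, where $p\ge0$ is smooth, supported in $(3,4)$, and $\min p'\le-4$. Then $\mu_V=\alpha$ and $T(1/2)$ holds. But $w$ takes negative values, so the Log-Sobolev inequality fails.
\end{remark}

It is natural to hope that the necessary conditions in Theorem~\ref{t:crit}(3) are sufficient for all smooth potentials. We close by showing that some hypothesis at infinity, as in (4) or (5), is needed.

\begin{proposition}
There is a $C^\infty$ potential with $\mu_V=\alpha$, $w\ge1$ and $V\le(V')^2$ on $\R$, for which the Log-Sobolev inequality fails.
\end{proposition}

\begin{proof}
We take $V=x^2/2$ on $(-\infty,3]$, and we extend it so that $V'\ge x$ and $(V')^2>V$ on $[3,\infty)$. These conditions give $\mu_V=\alpha$, $w\ge1$ and $U\ge V-x^2/2$. Suppose that $V$ has been defined up to a point $x_0\ge3$. It suffices to extend it past $y=x_0+6$ in such a way that $\Sigma(\nu)/I_V(\nu)$ exceeds a prescribed number for some regular $\nu$, and then to iterate.

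Fix $L>\max(V'(x_0),y+2)$ with $(L-1)^2>V(x_0)+6L+1$, and let $\delta>0$ be small. Let $\nu_1$ be the image under $t\mapsto y-t$ of the Marchenko--Pastur law
\[
\frac{\sqrt{(t_+-t)(t-t_-)}}{2\pi t}\,dt,\qquad t_\pm=(\sqrt{1+\delta}\pm1)^2 .
\]
Here $t_-\sim\delta^2/4$ and $t_+<5$. The density is $O(t^{-1/2})$, and it is of exact order $t^{-1/2}$ on $[\delta^2,1]$. On $\supp\nu_1$ we have $H\nu_1(x)=\delta/(y-x)-1$. Let $\nu_2$ be the uniform law on $[y+\delta^2,y+2\delta^2]$, and put
\[
m=\delta^{3/2},\qquad\nu=(1-m)\nu_1+m\nu_2 .
\]
At $y-t_-$ and on $\supp\nu_2$, we have $c_0/\delta<(1-m)H\nu_1\le C/\delta$ with absolute constants $c_0,C>0$.

Now choose $V'$ smooth as follows. Starting at $x_0$, raise it to $[L-1,L]$ quickly enough to preserve the two constraints, and keep it in that range up to $y-t_+$. On $\supp\nu$, set $V'=L+(1-m)H\nu_1$. In the gap between $\supp\nu_1$ and $\supp\nu_2$, take $V'\ge c_0/\delta$, with integral $c_0^2/(2\delta^2)$ over the gap. For small $\delta$, we have $V\le V(x_0)+6L+1$ up to $y-t_-$, and $V<c_0^2/\delta^2$ up to $y+2\delta^2$. So both constraints hold throughout.

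Since $|H\nu_2(y-t)|\le2/(t+\delta^2)$ for $t>0$,
\[
I_V(\nu)=\int(mH\nu_2-L)^2d\nu\le2L^2+C\big(m^2\delta^{-3}+m^3\delta^{-4}\big)\le2L^2+2C .
\]
On the other hand, \eqref{e1:split} gives
\[
\Sigma(\nu)\ge m\min_{\supp\nu_2}U\ge\delta^{3/2}\Big(\frac{c_0^2}{2\delta^2}-(y+1)^2\Big).
\]
This tends to infinity as $\delta\to0$, while $L$ stays fixed.
\end{proof}

\end{document}
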